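\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
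\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Moduli of sheaves on irrational ruled surfaces]
{Birational types of moduli of sheaves on irrational ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the birational type of the moduli spaces of stable sheaves of
arbitrary positive rank on a birationally ruled surface over a curve $C$ of
positive genus, in terms of bundles on $C$. The result holds for all Chern
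classes if the polarization is close enough to the fibre class, and for all
polarizations if $c_2$ is large. For a primitive class with large $c_2$, the
moduli space is birational to the product of an affine space and two copies of
the Jacobian of $C$. For a class of divisibility $h$, the two Jacobians are
replaced by the moduli space of rank $h$ bundles on two copies of $C$ glued at
a point. This is the analogue of theorems of King--Schofield for curves and of
Schofield for the plane.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero, a smooth
projective curve $C$ of genus $g\geq 1$ with Jacobian $J$, and a point $p\in C$.
Let $\pi\colon X\to C$ be a birationally ruled surface. Thus $X$ is smooth and
projective, not necessarily minimal, and the general fibre $F$ is $\PP^1$.
Consider a numerical class
\[
v=(r,c_1,\chi)\in \Z\oplus\NS(X)\oplus\Z,\qquad r\geq 1 .
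\]
Let $h=h(v)$ be the largest integer dividing $v$, and put
$\Delta=2rc_2-(r-1)c_1^2$. For an ample divisor $H$, let $M_H(v)$ be the moduli
space of Gieseker $H$-stable sheaves of class $v$. We compare it with the
following varieties, which we need only up to birational equivalence.
\begin{itemize}
\item $P_h$ parametrizes general triples $(A,A',\varphi)$, where $A,A'$ are
bundles of rank $h$ and degree $0$ on $C$ and $\varphi\colon A_p\to A'_p$ is an
isomorphism. These are bundles on two copies of $C$ glued at $p$.
\item $Q_{h,n}$, for $n\geq1$, parametrizes general surjections $A\to T$, with
$A$ as above and $T$ a torsion sheaf of length $n$.
\item $U_h$ parametrizes stable bundles of rank $h$ and degree $0$ on $C$. If
$g=1<h$ there are none, and we let $U_h$ parametrize general pairs
$(A,\varphi)$ with $\varphi\in\End(A_p)$ instead.
\end{itemize}
Write $X$ as an iterated blow-up of a $\PP^1$-bundle over $C$, and let
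$e_1,\dots,e_s$ be the total transforms of the exceptional curves. Define
$a_i\in\{0,\dots,r-1\}$ by $a_i\equiv c_1\cdot e_i \pmod r$. If $r$ divides
$c_1\cdot F$, put
\begin{equation}\label{n}
n=\frac{1}{2r}\Big(\Delta-\sum_i a_i(r-a_i)\Big).
\end{equation}
Our main result is the following classification.

\begin{theorem}\label{main}
Suppose that $H\cdot(K_X+F)<0$ and that $M_H(v)$ is not empty. Then $M_H(v)$ is
birational to $Y\times\A^N$ for some $N\geq0$, where $Y$ is as follows.
\begin{enumerate}
\item If $r\nmid c_1\cdot F$, then $Y=P_h$.
\item If $r\mid c_1\cdot F$, then $n$ is a non-negative multiple of $h$. We have
$Y=U_h$ for $n=0$, $Y=Q_{h,n}$ for $0<n<gh$, and $Y=P_h$ for $n\geq gh$.
\end{enumerate}
\end{theorem}

Any ample divisor satisfies the hypothesis after adding a large multiple of
$F$. Under this hypothesis $M_H(v)$ is smooth of dimension $\Delta+r^2(g-1)+1$,
and Walter \cite{Wa} proved that it is irreducible.

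The model for such a statement is the theorem of King and Schofield \cite{KS}:
up to an affine factor, the birational type of the moduli space of bundles on a
curve depends only on the greatest common divisor of rank and degree. Schofield
\cite{Sc} proved an analogue for $\PP^2$, and there are many rationality results
for other rational surfaces; see for instance \cite{Go,CM}. On irrational ruled
surfaces the birational geometry of $M_H(v)$ has been studied mainly in rank
two, by Hoppe--Spindler \cite{HS} and Qin \cite{Qi} for minimal surfaces and by
Aprodu--Costa--Mir\'o-Roig \cite{ACM} for non-minimal ones. We know of no
earlier classification in arbitrary rank.

The proof starts from Walter's description of the general sheaf. It is obtained
from two sheaves on $C$ by choosing an extension class, and then one subspace
for each blow-up. The resulting tower of projective and Grassmann bundles is
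twisted by Brauer classes, so it need not be birationally trivial. We untwist it
by Hecke modifications, following \cite{KS} and Hoffmann's stack-theoretic
version of their method \cite{Ho1,Ho2}. Two further points have to be dealt
with. There are two Brauer classes, which must be reduced simultaneously
(Proposition \ref{merge}). Also, the sheaves on the intermediate surfaces need
not be simple, and their automorphism groups need not be reductive
(Proposition \ref{grass}).

For primitive classes the answer involves only line bundles on $C$.

\begin{theorem}\label{primitive}
In the situation of Theorem \ref{main}, suppose that $h=1$. If
$r\mid c_1\cdot F$ and $n<g$, then $M_H(v)$ is birational to
$J\times\Sym^nC\times\A^N$. In all other cases it is birational to
$J\times J\times\A^N$.
\end{theorem}

For large $c_2$ the condition on the polarization can be dropped.

\begin{theorem}\label{large}
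Fix $X$, $r$, $c_1$ and any ample divisor $H$. If $c_2$ is sufficiently large,
then $M_H(v)$ is birational to $P_h\times\A^N$. Its birational type therefore
depends only on $C$, $h$ and its dimension. If moreover $h=1$, it is birational
to $\Pic^0(X)\times\Hilb^\ell(X)\times\A^\varepsilon$ for some $\ell$ and some
$\varepsilon\in\{0,1\}$.
\end{theorem}

\section{Classification of the moduli spaces up to birational equivalence}

In this section we describe the stack of sheaves of class $v$ at its generic
point (Theorem \ref{stack}) and deduce Theorem \ref{main}. We begin with some
language.

Let $\cX$ be an irreducible reduced algebraic stack with affine stabilizers,
locally of finite type over $k$. A dense open substack of $\cX$ is a gerbe over
a variety, whose function field we call the function field of $\cX$. Let
$\cX_\eta$ be the gerbe over this field. We pass freely between such gerbes and
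stacks of which they are the generic points. Each of our stacks carries a
central subgroup $\Gm$ of \emph{scalars} in its inertia; on a product we take
the diagonal one. A vector bundle has \emph{weight} $w$ if the scalars act on it
by $t^w$. We write $\Tot(\cV)$ for the total space of a vector bundle $\cV$, and
$\Gr_j(\cV)$ for its bundle of $j$-dimensional subspaces.

\begin{definition}
Let $\cX^\flat$ be the rigidification of $\cX_\eta$ along the unipotent radical
of its inertia \cite[Theorem A.1]{AOV}. We write $\cX\approx\cY$ if there is an
isomorphism $\cX^\flat\cong\cY^\flat$ over $k$ which preserves the scalars. We
write $\cX\succeq\cY$ if $\cX\approx\cY\times\A^N$ for some $N\geq0$.
\end{definition}

If $\cX\approx\cY$, the two function fields are isomorphic. If $\cX\to\cY$ is a
gerbe with unipotent relative stabilizers, then $\cX\approx\cY$. We use the
following standard facts.
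\begin{itemize}
\item[(F1)] Vector bundles on $\cX^\flat$ are semisimple, and torsors under them
are trivial. Every simple vector bundle on $\cX_\eta$ comes from $\cX^\flat$.
Here a nonzero bundle on a gerbe is called simple if it has no nonzero proper
subbundle.
\item[(F2)] The geometric fibre of a bundle on $\cX^\flat$ is a representation
of the stabilizer, and $\Hom$ commutes with field extension. Hence bundles with
isomorphic geometric fibres are isomorphic. Likewise, if $\cS$ is simple and
every irreducible constituent of the geometric fibre of $\cV$ occurs in that of
$\cS$, then $\cV$ is a direct sum of copies of $\cS$.
\item[(F3)] If the stabilizer of $\cX^\flat$ consists of the scalars, then every
bundle $\cV$ of weight $0$ on it is trivial. In particular
$\Tot(\cV)\succeq\cX$.
\end{itemize}

\begin{lemma}\label{torsor}
Suppose that the stabilizer of $\cX^\flat$ is a torus. Let $\cS$ be a simple
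bundle on $\cX^\flat$, and let $\cA\to\cX_\eta$ be a torsor under its pull-back.
Then $\cA^\flat$ is isomorphic over $\cX^\flat$ either to $\cX^\flat$ or to
$\Tot(\cS)^\flat$.
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of the stabilizer of a geometric point of
$\cX_\eta$. It acts trivially on the fibre $S$ of $\cS$. So it acts on the fibre
of $\cA$ by translations, through a homomorphism $U\to S$. As the characteristic
is zero, the image is a linear subspace. This subspace is canonical, so it
defines a subbundle of $\cS$, which is $\cS$ or $0$.

In the first case $U$ acts transitively on the fibre of $\cA$, and
$\cA\to\cX^\flat$ is a gerbe with unipotent stabilizers. In the second case
$\cA$ is the pull-back of a torsor on $\cX^\flat$, which is trivial by (F1).
Then $\cA\to\Tot(\cS)$ is a gerbe with unipotent stabilizers.
\end{proof}

The next lemma is a form of the usual argument for the non-existence of
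Poincar\'e bundles; compare \cite{Ho1}.

\begin{lemma}\label{rank}
Let $\cX$ be smooth. Suppose that the stabilizer of some point contains a copy
of $\GL_m$ whose centre is the group of scalars. Then every bundle of weight $1$
on $\cX_\eta$ has rank divisible by $m$. If $\cX'$ and $m'$ satisfy the same
hypothesis, then every bundle on $(\cX\times\cX')_\eta$ with weights $(-1,1)$
for the two groups of scalars has rank divisible by $mm'$.
\end{lemma}

\begin{proof}
Extend the bundle to a coherent sheaf with the same weights on a quasi-compact
open substack containing the given point. Its rank is the Euler characteristic
of its derived fibre at that point. The cohomology groups of this fibre are
representations of $\GL_m$, respectively $\GL_m\times\GL_{m'}$, with the stated
central characters. Restrict them to the finite Heisenberg subgroups. An
irreducible representation of the Heisenberg group of order $m^3$ with faithful
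central character has dimension $m$, and both assertions follow.
\end{proof}

\subsection{Birational equivalences via Hecke modifications}

Let $\Bun_{r,d}\subset\Coh_{r,d}$ be the stacks of bundles and of coherent
sheaves of rank $r$ and degree $d$ on $C$. They are smooth and irreducible. Put
$\cU_m=\Bun_{m,0}$, and let $\cW_m$ be the bundle on $\cU_m$ with fibre $A_p$ at
$A$. It has rank $m$ and weight $1$. We use the following known result.

\begin{theorem}[King--Schofield, Atiyah]\label{KS}
Let $r\geq1$ and $m=\gcd(r,d)$. Then $\Bun_{r,d}\succeq\cU_m$, in such a way
that for each $x\in C$ the bundle with fibres $A_x$ corresponds to
$\cW_m^{\oplus r/m}$.
\end{theorem}

For $g\geq2$ the general bundle is stable. The first assertion is then the
theorem of \cite[\S6]{KS}, which includes the compatibility of the Brauer
classes; see \cite{Ho2} for the statement on stacks. The second follows from
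(F2).

For $g=1$ the general bundle is a sum of $m$ distinct stable bundles of rank
$r/m$ and degree $d/m$, and these have a fine moduli space isomorphic to $C$
\cite{At}. The integral transform by the universal bundle identifies the generic
point of $\Bun_{r,d}$ with that of $\Coh_{0,m}$, and identifies $A_x$ with
$H^0(T)^{\oplus r/m}$. The same holds for $\cU_m$, which gives the theorem.

For $g\geq2$ or $m=1$ the bundle $\End(\cW_m)$ is generically trivial. For
$g=1<m$ the generic stabilizer of $\cU_m$ is $\Gm^m$, and the Galois group
permutes its factors through the full symmetric group. In this case
\begin{equation}\label{roots}
\End(\cW_m)=\cO^{\oplus m}\oplus\cR
\end{equation}
generically, where the weights of $\cR$ are the roots of $\GL_m$. They are
distinct and permuted transitively. So $\cR$ is simple, and it stays simple on
the product of $\cU_m$ with any of our stacks. The generic stabilizer of
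$\Tot(\cR)$ consists of the scalars.

\begin{definition}
A \emph{block of index $m$} is a gerbe $\cY=\Tot(\cN)^\flat$, where $\cN$ is a
direct summand of $\End(\cW_m)^{\oplus e}$ on $\cU_m^\flat$ for some $e$. Its
\emph{basic bundle} is the pull-back of $\cW_m$.
\end{definition}

For $g\geq2$ a block is just the generic point of $\cU_m\times\A^N$. In general
a block either has this form or has only scalar stabilizers.

\begin{lemma}\label{block}
Let $\cY,\cY'$ be blocks of indices $m,m'$, with basic bundles $\cW,\cW'$.
\begin{enumerate}
\item The bundle $\cW$ on $\cY$ and the bundle $\Hom(\cW,\cW')$ on
$(\cY\times\cY')^\flat$ are simple.
\item If $\cS$ is a direct summand of $\End(\cW)$, then $\Tot(\cS)^\flat$ is a
block of index $m$, whose basic bundle is the pull-back of $\cW$.
\item If $0<j<m$, then $\Gr_j(\cW)^\flat$ is a block of index $\gcd(m,j)$. Every
bundle of weight $1$ on it is a sum of copies of its basic bundle.
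\end{enumerate}
\end{lemma}

\begin{proof}
(1) The block $\cY$ is dominated by the smooth stack
$\Tot(\End(\cW_m)^{\oplus e})$ over $\cU_m$. The point $(\cO_C^m,0)$ of this
stack has stabilizer $\GL_m$. The same holds for $\cY'$. By Lemma \ref{rank},
subbundles of $\cW$ and of $\Hom(\cW,\cW')$ have ranks divisible by $m$ and by
$mm'$ respectively.

(2) This follows from (F3) if $\cY$ has scalar stabilizers, and from
\eqref{roots} otherwise.

(3) Put $l=\gcd(m,j)$, and first take $\cY=\cU_m^\flat$. Given $S\subset A_p$ of
dimension $j$, let $A'\subset A$ be the sheaf of sections whose value at $p$
lies in $S$. Let $S'$ be the kernel of $A'_p\to A_p$. The Hecke correspondence
$(A,S)\mapsto(A',S')$ identifies $\Gr_j(\cW_m)$ with the bundle
$\Gr_{m-j}(A'_p)$ over $\Bun_{m,j-m}$. By Theorem \ref{KS}, the latter is
generically $\Gr_{m-j}(\cW_l^{\oplus m/l})$ over $\cU_l\times\A^N$. This has the
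dense open substack
\[
\Tot\Hom\big(\cW_l^{\oplus(m-j)/l},\cW_l^{\oplus j/l}\big),
\]
whose generic point is a block of index $l$ with scalar stabilizers.

For general $\cY=\Tot(\cN)^\flat$, the pull-back of $\cN$ to this block is
trivial by (F3), so it only contributes an affine factor. The last assertion
follows from (1) and (F2).
\end{proof}

We now join two factors. For $n\geq1$ define the smooth stacks
\begin{align*}
\cP_{m,m'}&=\Tot\Hom(\cW_m,\cW_{m'}) &&\text{over }\ \cU_m\times\cU_{m'},\\
\cQ_{m,n}&=\Tot\Hom_C(A,T) &&\text{over }\ \cU_m\times\Coh_{0,n}.
\end{align*}
In both cases the generic stabilizer of the base is a torus with coordinates
$(s_i)$ and $(t_j)$ coming from the two factors, and all the characters
$t_j/s_i$ occur in the fibre. So the generic stabilizers of $\cP_{m,m'}$ and
$\cQ_{m,n}$ are the scalars. The function fields of $\cP_{h,h}$ and $\cQ_{h,n}$
are those of $P_h$ and $Q_{h,n}$.

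Let $\cD$ be the bundle on $\Coh_{0,n}$ with fibres $H^0(T)$. Comparing weights
and using (F2), we find
\begin{equation}\label{fibres}
\Hom_C(A,T)\cong\Hom(A_p,\cD),\qquad \Ext^1_C(T,A)\cong\Hom(\cD,A_p)
\end{equation}
at the generic point of any $\Bun_{r,d}\times\Coh_{0,n}$.

\begin{proposition}\label{merge}
Keep the notation of Lemma \ref{block}, and let $e,n\geq1$.
\begin{enumerate}
\item Over $\cY\times\cY'$ we have
$\Tot(\Hom(\cW,\cW')^{\oplus e})\succeq\cP_{l,l}$, where $l=\gcd(m,m')$.
\item Over $\cY\times\Coh_{0,n}$ we have
$\Tot(\Hom(\cW,\cD)^{\oplus e})\succeq\cQ_{m,n}$.
\item Over $\cY\times\Coh_{0,n}$ we have
$\Tot(\Hom(\cD,\cW)^{\oplus e})\succeq\cQ_{l,n}$, where $l=\gcd(m,n)$.
\item If $m\mid n$ and $n\geq gm$, then $\cQ_{m,n}\succeq\cP_{m,m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The left side is generically the total space of a bundle of weight $0$ over
$\cP_{m,m'}$. By (F3) it suffices to show that $\cP_{m,m'}\succeq\cP_{l,l}$. We
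use induction on $m+m'$, the case $m=m'$ being trivial.

If $m<m'$, a general map $\cW_m\to\cW_{m'}$ is injective. Recording its image
identifies $\cP_{m,m'}$ birationally with $\Tot\Hom(\cW_m,\cS)$ over
$\cU_m\times\Gr_m(\cW_{m'})$, where $\cS$ is the tautological subbundle. By
Lemma \ref{block}(3), the second factor is generically a block of index $l$, and
$\cS$ is a sum of copies of its basic bundle. Now apply the induction hypothesis
to the pair $(m,l)$.

If $m>m'$, record the kernel instead. This gives
$\Tot\Hom(\cW_m/\cS,\cW_{m'})$ over $\Gr_{m-m'}(\cW_m)\times\cU_{m'}$, and we
apply the induction hypothesis to $(l,m')$.

(2) This follows from \eqref{fibres} and (F3).

(3) By \eqref{fibres} and (F3) it suffices to treat $\Tot\Ext^1_C(T,A)$ over
$\cU_m\times\Coh_{0,n}$. The exact sequences $0\to A\to A'\to T\to0$ with $A'$
locally free form a dense open substack of it. They also form a dense open
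substack of $\Tot\Hom_C(A',T)$ over $\Bun_{m,n}\times\Coh_{0,n}$. By Theorem
\ref{KS} and \eqref{fibres}, this is generically
$\Tot(\Hom(\cW_l,\cD)^{\oplus m/l})$ over $\cU_l\times\A^N\times\Coh_{0,n}$. Now
use (2).

(4) Passing to kernels, we see that a dense open substack of $\cQ_{m,n}$
parametrizes injections $A'\to A$ with $A'\in\Bun_{m,-n}$ and $A\in\cU_m$. There
is such an injection with $\Ext^1(A',A)=0$. Indeed, take for $A'$ and $A$ sums
of general line bundles of degrees $-n/m$ and $0$. A general line bundle of
degree $n/m\geq g$ has $h^1=0$ and $h^0>0$, so a diagonal map will do.

Thus $\cQ_{m,n}$ is birational to the total space of the nonzero bundle
$\Hom_C(A',A)$ over the generic point of $\Bun_{m,-n}\times\cU_m$. The weights of
this bundle occur in $\Hom(A'_p,A_p)$. By Theorem \ref{KS}, Lemma
\ref{block}(1) and (F2), we are in the situation of (1) with $m'=m$.
\end{proof}

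\begin{definition}\label{standard}
A stack $\cX$ is \emph{standard} if $\cX^\flat$ is identified with the generic
point of one of the following.
\begin{itemize}
\item[(I)] A block of index $m$.
\item[(IIa)] A product of two blocks, whose indices have greatest common
divisor $m$.
\item[(IIb)] $\cP_{m,m}\times\A^N$.
\item[(III$_n$)] $\cQ_{m,n}\times\A^N$, where $n\geq 1$ and $m\mid n$.
\end{itemize}
We call $m$ the \emph{index} of $\cX$, and I, II or III$_n$ its \emph{kind}. The
\emph{basic bundles} are those of the blocks in the first two cases, and the
pull-back of $\cW_m$ from the first factor in the last two. A bundle on
$\cX_\eta$ is \emph{admissible} if all its simple subquotients are basic.
\end{definition}

Lemma \ref{rank} applies to $\cP_{m,m}$ at the point $(\cO_C^m,\cO_C^m,0)$. If
$m\mid n$, it applies to $\cQ_{m,n}$ at the point
$(\cO_C\otimes k^m,\ \cO_p^{n/m}\otimes k^m,\ 0)$. So in cases (IIb) and
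(III$_n$) the basic bundle is simple, and by (F2) every bundle of weight $1$ is
admissible.

\begin{proposition}\label{grass}
Let $\cX$ be standard of index $m$, let $\cV$ be an admissible bundle, and let
$0\leq a\leq\rk\cV$. Then $\Gr_a(\cV)$ is standard of the same kind and of index
$\gcd(m,a)$. Admissible bundles pull back to admissible bundles on it.
\end{proposition}

\begin{proof}
\textbf{Step 1:} Let $\cW$ be basic and $0\leq j<\rk\cW$. We prove the
proposition for $\Gr_j(\cW)$. The map $\cX_\eta\to\cX^\flat$ is a gerbe with
unipotent stabilizers, so we may work over $\cX^\flat$. We may also assume
$j>0$.

Cases (I) and (IIa) follow from Lemma \ref{block}(3). In case (IIb), up to an
affine factor, $\Gr_j(\cW)$ is $\Tot\Hom(\cW_m,\cW_m)$ over
$\Gr_j(\cW_m)\times\cU_m$. We apply Lemma \ref{block}(3) to the first factor,
and then Proposition \ref{merge}(1). Case (III$_n$) is the same, with
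Proposition \ref{merge}(2).

\textbf{Step 2:} Let $\cN$ be a bundle on $\cX_\eta$ each of whose simple
subquotients is a summand of $\Hom(\cW,\cW')$ for some basic bundles $\cW,\cW'$.
We claim that any $\cN$-torsor $\cA\to\cX_\eta$ is standard of the same kind and
index, and that admissible bundles pull back to admissible bundles on it.

Suppose first that $\cN$ is simple. By Lemma \ref{torsor} it is enough to
consider $\Tot(\cN)$ over $\cX^\flat$. In cases (IIb) and (III$_n$) the claim
follows from (F3). If $\cW$ and $\cW'$ belong to the same block, it follows from
Lemma \ref{block}(2) and the remark after \eqref{roots}. Otherwise we are in
case (IIa), and $\cN=\Hom(\cW,\cW')$ by Lemma \ref{block}(1). Proposition
\ref{merge}(1) then shows that $\Tot(\cN)$ is as in (IIb), with the same index.

In general, choose a simple quotient $\cN/\cN'$. The claim holds for the
$\cN/\cN'$-torsor $\cA/\cN'$, over which $\cA$ is a torsor under the pull-back
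of $\cN'$. This pull-back again satisfies the hypothesis, since basic bundles
pull back to admissible ones. We conclude by induction on the rank of $\cN$.

\textbf{Step 3:} The index $m$ divides the rank of every basic bundle, so we may
assume $a<\rk\cV$. Choose a filtration $0=\cV_0\subset\dots\subset\cV_t=\cV$
with basic quotients. Define $i$ and $j$ by
\[
\rk(\cV/\cV_i)\leq a<\rk(\cV/\cV_{i-1}),\qquad j=a-\rk(\cV/\cV_i).
\]
Then $j\equiv a\pmod m$. A general $S\in\Gr_a(\cV)$ surjects onto $\cV/\cV_i$
and meets $\cV_{i-1}$ trivially. So $S'=S\cap\cV_i$ maps isomorphically onto a
subspace $\bar S\in\Gr_j(\cV_i/\cV_{i-1})$.

Given $\bar S$, the choices of $S'$ form a torsor under
$\Hom(\bar S,\cV_{i-1})$. Given $S'$, the choices of $S$ form a torsor under
$\Hom(\cV/\cV_i,\cV_i/S')$. Subquotients of admissible bundles are admissible.
The proposition therefore follows by applying Step 1 once and Step 2 twice.
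\end{proof}

\subsection{Balanced sheaves via extension spaces}

Throughout this subsection $r\geq2$. The geometric reductions below are those of
Walter \cite{Wa}. We give them in full because we must keep track of the fibres
of the universal sheaf.

A bundle on $\PP^1$ is \emph{balanced} if it has the form
$\cO(i)^a\oplus\cO(i-1)^b$. A sheaf on $X$ is \emph{balanced} if it is
torsion-free and its restriction to the generic fibre of $\pi$ is balanced. This
is an open condition. Let $\cB_X(v)$ be the stack of balanced sheaves of class
$v$.

\begin{lemma}\label{general}
The stack $\cB_X(v)$ is smooth of dimension $\Delta+r^2(g-1)$, and the locally
free sheaves are dense in it. If $D\cong\PP^1$ is contained in a fibre of $\pi$,
then restriction to $D$ is a smooth morphism from the locally free locus to the
stack of bundles on $D$.
\end{lemma}

\begin{proof}
Let $E$ be balanced. Since $K_X\cdot F=-2$, restriction to the generic fibre
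shows that $\Hom(E,E(K_X+D))=0$ for every divisor $D$ supported in fibres. By
Serre duality, $\Ext^2(E,E(-D))=0$. The case $D=0$ gives smoothness, and the
dimension is $-\chi(E,E)$. For $E$ locally free and $D$ as in the statement, it
follows that $H^1(\mathcal End\,E)\to H^1(\mathcal End\,E|_D)$ is surjective.
This proves the last assertion.

The double dual of a balanced sheaf $E$ is balanced. Hence
$H^2(\mathcal End\,E)=H^2(\mathcal End\,E^{\vee\vee})=0$, and
$\Ext^1(E,E)\to H^0(\mathcal Ext^1(E,E))$ is surjective. Thus any deformations
of the germs of $E$ at its singular points are induced by a deformation of $E$.
Each germ is the cokernel of a matrix $\cO^t\to\cO^{t+r}$. Non-injective
matrices have codimension $r+1\geq3$, so a general deformation of this matrix
has locally free cokernel.
\end{proof}

For $x\in X$, let $\cE_x$ be the bundle with fibres $E_x$ on the locally free
locus of $\cB_X(v)$.

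\begin{theorem}\label{stack}
If $\cB_X(v)$ is not empty, then it is irreducible and standard of index $h(v)$,
and every $\cE_x$ is admissible. Its kind is \textup{II} if $r\nmid c_1\cdot F$.
If $r\mid c_1\cdot F$, then $n$ is a non-negative integer, and the kind is
\textup{I} for $n=0$ and \textup{III}$_n$ for $n>0$.
\end{theorem}

\begin{proof}
Twisting by a line bundle changes neither the statement nor the numbers $h$,
$\Delta$, $a_i$ and $n$. We use induction on the number $s$ of blow-ups.

\textbf{Case 1:} $s=0$. Let $\cO(1)$ have degree one on the fibres and put
$V=\pi_*\cO(1)$, a bundle of rank two. After twisting, the generic splitting
type is $\cO^a\oplus\cO(-1)^b$ with $a\geq1$ and $b\geq0$. Let
$\cB^\circ\subset\cB_X(v)$ be the open substack of locally free $E$ such that
$H^1(E|_f)=0$ for every fibre $f$.

We claim that $\cB^\circ$ is dense. Let $G$ be a bundle on $\PP^1$ of rank $r$
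and degree $-b>-r$ with $H^1(G)\neq0$. It has a summand of degree $\geq0$ and a
summand of degree $\leq-2$, so $h^1(\mathcal End\,G)\geq1$. Equality would force
$G=\cO\oplus\cO(-1)^{r-2}\oplus\cO(-2)$, which has degree $-r$. Hence such
bundles $G$ have codimension at least two. By Lemma \ref{general}, the locus
where $H^1(E|_f)\neq0$ has codimension at least two for each $f$. The fibres
form a one-parameter family, and the claim follows.

For $E\in\cB^\circ$ we have $R^1\pi_*E=0$, and $A=\pi_*E$ is a bundle of rank
$a$ whose formation commutes with base change. The map $\pi^*A\to E$ is
injective, since it is so on the generic fibre. Its cokernel is killed by
$R\pi_*$. The semiorthogonal decomposition of a projective bundle \cite{Or}
therefore gives a canonical exact sequence
\begin{equation}\label{ext}
0\to\pi^*A\to E\to\pi^*B\otimes\cO(-1)\to0,
\end{equation}
with $B$ a coherent sheaf of rank $b$ on $C$. Conversely, every locally free
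extension of this form lies in $\cB^\circ$ and has $\pi_*E=A$. The same
decomposition identifies the lattice of numerical classes on $X$ with two copies
of the lattice for $C$. So $d=\deg A$ and $d'=\deg B$ are determined by $v$, and
\begin{equation}\label{gcd}
h(v)=\gcd(a,d,b,d').
\end{equation}

We have $\Ext^i_X(\pi^*B\otimes\cO(-1),\pi^*A)=\Ext^i_C(B,A\otimes V)$, which
vanishes for $i\geq2$. The extensions \eqref{ext} thus form a vector bundle
stack over $\Bun_{a,d}\times\Coh_{b,d'}$, in which $\cB^\circ$ is open. This
proves irreducibility. Over the generic point of the base, the stack of
extensions is a gerbe over $\Tot\Ext^1_C(B,A\otimes V)$ with the unipotent
stabilizers $\Hom_C(B,A\otimes V)$. Hence
\[
\cB_X(v)\approx\Tot\Ext^1_C(B,A\otimes V).
\]

Suppose that $b>0$, which means that $r\nmid c_1\cdot F$. By Theorem \ref{KS}
the base is generically a product of two blocks, with basic bundles $\cW$ and
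$\cW'$. The weights of $\Ext^1_C(B,A\otimes V)$ occur in $\Hom(B_p,A_p)$. By
Lemma \ref{block}(1) and (F2), this bundle is $\Hom(\cW',\cW)^{\oplus e}$ for
some $e\geq0$. If $e=0$ we are in case (IIa). If $e>0$ we are in case (IIb), by
Proposition \ref{merge}(1).

Suppose that $b=0$. Then $\cB_X(v)$ has dimension $r^2(g-1)+2rd'$, so $d'=n$. If
$n=0$, then $\cB_X(v)\approx\Bun_{r,d}$ has kind I. If $n>0$, then comparing
weights gives $\Ext^1_C(B,A\otimes V)\cong\Hom(\cD,A_p)^{\oplus2}$ generically.
By Theorem \ref{KS} and Proposition \ref{merge}(3), the kind is III$_n$.

In each case the index is the number \eqref{gcd}. At the generic point, $\cE_x$
is an extension of $B_{\pi(x)}$ by $A_{\pi(x)}$, where the former is zero if
$b=0$. So $\cE_x$ is admissible.

\textbf{Case 2:} $s>0$. Let $\sigma\colon X\to X'$ be the last blow-up, with
centre $x'$ and exceptional curve $e=e_s$. Put $a=a_s$. After twisting we may
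assume that $c_1\cdot e=a$. By Lemma \ref{general}, the locally free $E$ with
$E|_e\cong\cO^{r-a}\oplus\cO(1)^a$ form a dense open substack $\cB^\circ$.

Given a bundle $E'$ on $X'$ and a subspace $S\subset E'_{x'}$ of dimension
$r-a$, put
\[
E=\ker\big(\sigma^*E'\to(E'_{x'}/S)\otimes\cO_e\big).
\]
This sheaf is locally free, and there is an exact sequence
\begin{equation}\label{exceptional}
0\to(E'_{x'}/S)\otimes\cO_e(1)\to E|_e\to S\otimes\cO_e\to0 .
\end{equation}
Conversely, for $E\in\cB^\circ$ let $E_1$ be the kernel of the map from $E$ to
the canonical quotient $\cO_e^{r-a}$ of $E|_e$. Then $E_1(e)$ is trivial on $e$,
so it is the pull-back of a bundle $E'$ on $X'$. The inclusion
$E\subset E_1(e)$ recovers $S$. These constructions work in families, are
mutually inverse, and do not change the sheaf on the generic fibre of $\pi$.

Thus $\cB^\circ$ is $\Gr_{r-a}(\cE'_{x'})$ over the locally free locus of
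$\cB_{X'}(v')$, where $v=\sigma^*v'-a[\cO_e]$. In particular it is irreducible.
The lattice of numerical classes on $X$ is the direct sum of the lattice for
$X'$ and $\Z[\cO_e]$. Since $h(v')$ divides $r$, we get
\[
h(v)=\gcd(h(v'),a)=\gcd(h(v'),r-a).
\]
Comparing dimensions gives $\Delta(v)=\Delta(v')+a(r-a)$. So the number
\eqref{n}, when defined, is the same for $v$ and $v'$. The induction hypothesis
and Proposition \ref{grass} now show that $\cB_X(v)$ is standard of the stated
kind and index.

For $x\notin e$, the bundle $\cE_x$ is the pull-back of $\cE'_{\sigma(x)}$. For
$x\in e$, it has the same simple subquotients as the pull-back of $\cE'_{x'}$,
by \eqref{exceptional}. In both cases it is admissible.
\end{proof}

\subsection{Stable sheaves and proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
If $r=1$, then $h=1$, $n=c_2$ and $M_H(v)\cong J\times\Hilb^n(X)$. The Hilbert
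scheme is birational to $\Sym^n(C\times\A^1)$, which is generically a vector
bundle over $\Sym^nC$. Since $U_1=J$ and $Q_{1,n}=J\times\Sym^nC$, the theorem
follows from Proposition \ref{merge}(4).

Let $r\geq2$ and let $E$ be stable. Choose a smooth fibre $f$ along which $E$ is
locally free. The sheaf $E$ is slope semistable, and
$H\cdot K_X<H\cdot(K_X+f)<0$. So Serre duality gives
\[
\Ext^2(E,E)=\Ext^2(E,E(-f))=0 .
\]
Hence the deformations of $E$ are unobstructed and induce all deformations of
$E|_f$. It follows that the balanced sheaves are dense in $M_H(v)$. They form a
non-empty open substack of the irreducible stack $\cB_X(v)$. Thus $M_H(v)$ is
irreducible and has the same function field as $\cB_X(v)$. Moreover, the generic
stabilizer of $\cB_X(v)$ consists of the scalars.

Now apply Theorem \ref{stack}. Case (IIa) is excluded, because its stabilizer
contains $\Gm^2$. Case (IIb) gives $Y=P_h$. In case (III$_n$) we have $h\mid n$
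and $Y=Q_{h,n}$. For $n\geq gh$ this may be replaced by $P_h$, by Proposition
\ref{merge}(4). Case (I) gives $Y=U_h$ if $g\geq2$ or $h=1$.

It remains to treat case (I) with $g=1<h$. Since the stabilizer consists of
scalars, the bundle $\cN$ defining the block contains the bundle $\cR$ of
\eqref{roots}. By (F3), $\cB_X(v)\approx\Tot(\cR)\times\A^{N'}$ for some $N'$.
The stack $\cU_h$ has dimension zero, so $\cB_X(v)$ has dimension $h^2-h+N'>0$.
This dimension is $-\chi(v,v)$, which is a multiple of $h^2$. Therefore
$N'\geq h$, and $\cB_X(v)\succeq\Tot\End(\cW_h)$ by \eqref{roots}. Again
$Y=U_h$.
\end{proof}

The intermediate range $0<n<gh$ does occur, and it can give a different
birational type.

\begin{example}
Let $X=C\times\PP^1$ with $g\geq2$, and take $r=2$, $c_1=0$, $c_2=1$. Then
$h=n=1$. The general balanced sheaf is a locally free extension
\[
0\to\pi^*A\to E\to\cO_f(-1)\to0,
\]
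where $f$ is a fibre and $A$ is stable of degree $-1$. A line subsheaf of $E$ of
degree zero on the fibres comes from a line subsheaf of $A$, which has negative
degree. So $E$ is stable when $H$ is close enough to $F$; compare
\cite[\S5.3]{HL}. The moduli space is birational to $J\times C\times\A^{3g}$. It
dominates $C$, so it is not birational to the product of an abelian variety and
an affine space.
\end{example}

\begin{remark}
The hypothesis on $H$ was used only to show that balanced sheaves are dense. For
any ample $H$, at most one component of $M_H(v)$ contains a balanced sheaf, and
the conclusion of Theorem \ref{main} holds for that component. We say nothing
about the other components. We also do not simplify $U_h$, $P_h$ or $Q_{h,n}$
further when $h>1$. For $U_h$ and $g\geq2$, this is the classical birational
problem for bundles of non-coprime rank and degree on $C$.
\end{remark}

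\section{Applications}

We now deduce Theorems \ref{primitive} and \ref{large}.

\begin{proof}[Proof of Theorem \ref{primitive}]
For line bundles $A$ and $A'$, all isomorphisms $A_p\to A'_p$ are equivalent
under automorphisms of $A$. So $P_1=J\times J$. Also $Q_{1,n}=J\times\Sym^nC$
and $U_1=J=J\times\Sym^0C$. Now apply Theorem \ref{main}.
\end{proof}

To change the polarization we use two standard facts. Fix $r$, $c_1$ and ample
divisors $H,H'$ on a smooth projective surface, and let $c_2$ be sufficiently
large. Then the moduli spaces of $H$-semistable and of $H'$-semistable sheaves
are birational \cite[Theorem 4.C.7]{HL}. Moreover, they are non-empty and the
stable sheaves are dense in both \cite[Chapters 5 and 9]{HL}.

\begin{proof}[Proof of Theorem \ref{large}]
Since $F$ is nef and $F\cdot(K_X+F)=-2$, the divisor $H'=H+tF$ is ample and
satisfies $H'\cdot(K_X+F)<0$ for large $t$. Fix such a $t$. For large $c_2$, the
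spaces $M_H(v)$ and $M_{H'}(v)$ are non-empty and birational. If
$r\mid c_1\cdot F$, then $n$ tends to infinity with $c_2$ by \eqref{n}, so we
may assume that $n\geq gr\geq gh$. Theorem \ref{main} now shows that $M_H(v)$ is
birational to $P_h\times\A^N$.

Suppose that $h=1$, and write $\dim M_H(v)=g+2\ell+\varepsilon$ with
$\varepsilon\in\{0,1\}$. For large $c_2$ we have $\ell\geq g$. Then
$\Hilb^\ell(X)$ is birational to $\Sym^\ell C\times\A^\ell$, and hence to
$J\times\A^{2\ell-g}$. As $\Pic^0(X)=J$, both $M_H(v)$ and
$\Pic^0(X)\times\Hilb^\ell(X)\times\A^\varepsilon$ are birational to
$J\times J\times\A^{2\ell-g+\varepsilon}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOV} D. Abramovich, M. Olsson, A. Vistoli, \emph{Tame stacks in
positive characteristic}, Ann. Inst. Fourier \textbf{58} (2008), 1057--1091.

\bibitem{ACM} M. Aprodu, L. Costa, R. M. Mir\'o-Roig, \emph{Rank-two vector
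bundles on non-minimal ruled surfaces}, Trans. Amer. Math. Soc. \textbf{370}
(2018), 3913--3929.

\bibitem{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc.
London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{CM} L. Costa, R. M. Mir\'o-Roig, \emph{Rationality of moduli spaces of
vector bundles on rational surfaces}, Nagoya Math. J. \textbf{165} (2002),
43--69.

\bibitem{Go} L. G\"ottsche, \emph{Rationality of moduli spaces of torsion free
sheaves over rational surfaces}, Manuscripta Math. \textbf{89} (1996), 193--201.

\bibitem{Ho1} N. Hoffmann, \emph{Rationality and Poincar\'e families for vector
bundles with extra structure on a curve}, Int. Math. Res. Not. (2007), rnm010.

\bibitem{Ho2} N. Hoffmann, \emph{Moduli stacks of vector bundles on curves and
the King--Schofield rationality proof}, in: Cohomological and geometric
approaches to rationality problems, Progr. Math. \textbf{282}, Birkh\"auser,
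2010, 133--148.

\bibitem{HS} H. J. Hoppe, H. Spindler, \emph{Modulr\"aume stabiler 2-B\"undel
auf Regelfl\"achen}, Math. Ann. \textbf{249} (1980), 127--140.

\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of
sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{KS} A. King, A. Schofield, \emph{Rationality of moduli of vector
bundles on curves}, Indag. Math. (N.S.) \textbf{10} (1999), 519--535.

\bibitem{Or} D. Orlov, \emph{Projective bundles, monoidal transformations, and
derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math.
\textbf{41} (1993), 133--141.

\bibitem{Qi} Z. Qin, \emph{Moduli spaces of stable rank-2 bundles on ruled
surfaces}, Invent. Math. \textbf{110} (1992), 615--626.

\bibitem{Sc} A. Schofield, \emph{Birational classification of moduli spaces of
vector bundles over $\PP^2$}, Indag. Math. (N.S.) \textbf{12} (2001), 433--448.

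\bibitem{Wa} C. Walter, \emph{Irreducibility of moduli spaces of vector bundles
on birationally ruled surfaces}, in: Algebraic geometry (Catania,
1993/Barcelona, 1994), Lecture Notes in Pure and Appl. Math. \textbf{200},
Dekker, 1998, 201--211.

\end{thebibliography}
\end{document}
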